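# Optimal Density of Periodic Billiard Orbits in Rational Polygons, and a Closing Lemma

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let a point move with unit speed in a polygon $Q$, along straight lines in the interior and by elastic reflection at the sides. Its position and direction form a point of the phase space $\mathcal M=Q\times S^1$. The periodic orbits of this flow are best understood when $Q$ is *rational*, meaning that any two sides make an angle commensurable with $\pi$. In that case Boshernitzan, Galperin, Krüger and Troubetzkoy [BGKT] proved that periodic points are dense in $\mathcal M$. Their argument gives no bound on the periods. Let $\mathrm{Per}(L)\subset\mathcal M$ be the union of the periodic orbits of length at most $L$. Our main theorem gives the exact order of density of this set.

**Theorem 1.** *For every rational polygon there are constants $c,C>0$ such that, for all $L\ge C$, the set $\mathrm{Per}(L)$ is $C/L$-dense in $\mathcal M$ and is not $c/L$-dense.*

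The density of periodic *directions* is due to Masur [M1]. Quantitative approximation by such directions was studied by Chaika [C] and by Marchese, Treviño and Weil [MTW]. Those results do not locate the orbits in the table. The strongest earlier results on location that we know are qualitative. Vorobets [V] showed that periodic directions are dense at almost every point of $Q$, and Nguyen, Pan and Su [NPS] reduced the exceptional set to a finite one.

We also give the theorem of [NPS] a polynomial rate at every point where it applies, and the optimal rate $1/L$ outside a set of Hausdorff dimension less than two. In addition we prove a closing lemma that holds in arbitrary polygons. It implies that every ergodic measure of a rational billiard is a limit of periodic orbits.

Section 2 recalls the unfolding construction and the results we quote. The refinements of theorem 1 are stated in section 3, and section 4 contains the proofs.

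## 2. Description of billiards and translation surfaces

Polygons are connected and may have holes. An orbit that reaches a vertex is stopped, and all orbits and orbit segments considered below avoid the vertices. Length always means geometric length. The *itinerary* of an orbit segment is the sequence of sides it hits. The distance on $\mathcal M$ is the maximum of the distances in $Q$ and in $S^1$.

Let $r_e$ be the linear part of the reflection in the side $e$. If $Q$ is rational, the $r_e$ generate a finite group $G$, and the surfaces $R_\theta=Q\times G\theta$ are invariant. Gluing $gQ$ to $gr_eQ$ along $e$, for all $g\in G$ and all $e$, gives a compact translation surface $X$, the *unfolding* of $Q$. Closed geodesics of $X$ project to periodic orbits. A periodic orbit of length $L$ lifts to a closed geodesic of length $L$ or $2L$. See [MT] for this and the following background.

Each translation surface carries a nonempty finite set $\Sigma$ of singular points, some of which may be only marked points. For an unfolding, $\Sigma$ lies over the vertices. Closed geodesics avoid $\Sigma$ and come in open cylinders of parallel ones. A *separatrix* is a geodesic issuing from $\Sigma$. It is a *saddle connection* if it returns to $\Sigma$. The saddle connections in a given direction cut the surface into cylinders and minimal components. A minimal component contains an infinite separatrix, and every infinite ray in that direction in the component is dense in it.

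The group $SL(2,\mathbf R)$ acts on each stratum $\mathcal H$ of surfaces of area one. Write $\mathrm{sys}(Y)$ for the length of the shortest saddle connection of $Y$. The sets $\{\mathrm{sys}\ge\eta\}$ are compact. Cylinders persist and vary continuously under small deformations of the surface. Put
$$a_\tau=\begin{pmatrix}\tau&0\\0&\tau^{-1}\end{pmatrix},\qquad h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}.$$
A point of $Y\setminus\Sigma$ is *oblivious* if it lies on no closed geodesic. We use the following facts.

**(F1)** *For every $\varepsilon>0$, the directions of the $\varepsilon$-dense closed geodesics of a translation surface are dense in $S^1$.* This is what the argument of [BGKT] yields. An independent proof is given at the end of section 4.

**(F2)** [V, Theorem 1.3] *A translation surface of area $S$, with total angle at most $2\pi m$ at $\Sigma$, has a cylinder of area at least $S/m$ and circumference at most $2^{2^{4m}}\sqrt S$.*

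**(F3)** [NPS, Theorems 1 and 2] *A translation surface has finitely many oblivious points. At every other point outside $\Sigma$, the directions of the closed geodesics through that point are dense.* To allow marked points, apply this to a finite cover ramified exactly at the points over $\Sigma$.

**(F4)** [MW, Theorem 6.3] *For each stratum there are $C,\alpha,\rho_0>0$ with the following property. Let $0<\rho\le\rho_0$, and let $J$ be a bounded interval. Suppose that every saddle connection of $Y$ has length at least $\rho$ on $h_tY$ for some $t\in J$. Then for all $\eta>0$,*
$$|\{t\in J:\mathrm{sys}(h_tY)<\eta\}|\le C(\eta/\rho)^\alpha|J|.$$

**(F5)** [EM], [EMM, Theorems 2.1 and 2.2, Proposition 2.13] *Every ergodic $SL(2,\mathbf R)$-invariant probability measure is of Lebesgue class on an affine invariant submanifold, that is, on an orbit closure, which is locally linear in period coordinates. Each such submanifold is the support of such a measure. Every closed invariant set $\mathcal N\subset\mathcal H$ is a finite union of these submanifolds. For each such $\mathcal N$, possibly empty, there is a function $f:\mathcal H\setminus\mathcal N\to[1,\infty)$ such that:*

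1. *its sublevel sets are relatively compact in $\mathcal H\setminus\mathcal N$;*
2. *$f(gY)/f(Y)$ is bounded, uniformly in $Y$, for $g$ in any compact set;*
3. *there is $b_0$ such that, for every $\epsilon>0$, all sufficiently large $\tau$ and all $Y$, the mean of $f(a_\tau rY)$ over $r\in SO(2)$ is at most $\epsilon f(Y)+b_0$.*

Here $f$ is the sum of the functions that [EMM] associates with the submanifolds making up $\mathcal N$. As usual, marked points are allowed in (F4) and (F5).

## 3. Results

In theorems 1–3 the polygon $Q$ is rational. The upper bound in theorem 1 follows from a stronger statement, in which a single orbit approximates a whole invariant surface.

**Theorem 2.** *There is $C>0$ such that, for all $L\ge C$, every arc $I\subset S^1$ with $|I|\ge C/L$ contains at least $|I|L^2/C$ directions $\theta$ with the following property: $R_\theta$ contains a periodic orbit of length at most $L$ which is $C/L$-dense in $R_\theta$.*

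All three orders of magnitude are optimal. An $\varepsilon$-dense curve has length at least $\mathrm{const}/\varepsilon$. Some arcs of length $\mathrm{const}/L$ contain no direction with the stated property, by the lower bound proved for theorem 1. Finally, there are only $O(L^2)$ cylinders of circumference at most $2L$ on the unfolding [M2].

Next we ask for orbits passing exactly through a given interior point $q$. Let $\mathrm{Gap}(q,L)$ be the length of the longest open arc containing no $\theta$ with $(q,\theta)\in\mathrm{Per}(L)$. Let $B$ be the set of interior points lying on no periodic orbit. By (F3), $B$ is finite, and $\mathrm{Gap}(q,L)\to0$ for $q\notin B$.

**Theorem 3.** *There is $\kappa=\kappa(Q)\in(0,1)$ such that every interior point $q\notin B$ satisfies*
$$\frac{c(q)}{L}\le \mathrm{Gap}(q,L)\le \frac{C(q)}{L^{\kappa}}\qquad(L\ge1)$$
*with positive constants $c(q),C(q)$. For all $q$ outside a set of Hausdorff dimension at most $2-\kappa$, the upper bound improves to $C(q)/L$.*

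*Question:* Does the bound $C(q)/L$ hold at every interior point $q\notin B$? We have not been able to decide this.

The next result is a closing lemma. It finds a periodic orbit made of pieces of a prescribed orbit segment. Rationality is not assumed, and the constant does not depend on the shape of the table.

**Theorem 4.** *For all $k,d$ there is an explicit $K=K(k,d)$ with the following property. Let $Q$ be any polygon with $k$ sides, let $T\ge8\,\mathrm{diam}\,Q$, and let $\gamma$ be an orbit segment of length $KT$ that takes at most $d$ directions. Then there is a periodic orbit of length at most $KT$ such that the itinerary of each of its segments of length $T$ occurs as a consecutive block in the itinerary of $\gamma$.*

In a rational polygon one may take $d=|G|$ for all orbits. Call the normalized length measure on a periodic orbit in $\mathcal M$ a *periodic measure*.

**Theorem 5.** *In a rational polygon, every ergodic invariant probability measure of the billiard flow is a weak limit of periodic measures. More generally, in any polygon, a probability measure on $\mathrm{int}\,Q\times S^1$ is such a limit if some forward orbit taking finitely many directions is equidistributed with respect to it.*

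For uniquely ergodic directions this is essentially the theorem of [BGKT] on well distributed orbits. Theorem 5 also covers each ergodic measure in a minimal direction that is not uniquely ergodic, whether or not the measure is absolutely continuous. The closest precedent we know for theorem 4 is a lemma of Tahar [T, Lemma 5.10], who used a theorem of Vorobets to find a cylinder inside any minimal component. Our proof likewise applies (F2) to an auxiliary surface.

*Question:* Are periodic points dense in every polygon? The existence of one periodic orbit is announced in [F]. Theorem 4 does not settle density, since $K$ grows doubly exponentially with $d$.

## 4. Proofs of theorems

### Proof of theorems 1 and 2

Scale $Q$ so that its unfolding $X$ has area one. We treat the directions $(s,1)$ with $0\le s\le1$, and call $s$ the *slope*. The other directions are handled by rotating $X$ through multiples of $\pi/4$.

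For $L\ge1$ define
$$g_{L,s}(x,y)=\big(L(x-sy),\,y/L\big).$$
Then
$$g_{L,s}=a_Lh_{-s}=h_{-L^2s}\,a_L,\qquad g_{L',s'}\,g_{L,s}=g_{LL',\,s+s'/L^2}.\tag1$$
An *$L$-interval* is an interval $J=[s_0,s_0+1/L]\subset[0,1]$. It defines a norm
$$\|(x,y)\|_J=\max_{s\in J}L|x-sy|.$$
Comparing the two endpoints of $J$ gives, for $v=(x,y)$,
$$|y|\le2\|v\|_J,\qquad |x-s_0y|\le\|v\|_J/L,\qquad |v|\le5\|v\|_J.\tag2$$

**Lemma 1.** *Given a stratum and $\rho,\delta>0$, there is $\eta>0$ with the following property. If $J$ is an $L$-interval and all saddle connections of $Y$ have $J$-norm at least $\rho$, then $\mathrm{sys}(g_{L,s}Y)\ge\eta$ for all $s\in J$ outside a set of measure $\delta|J|$.*

*Proof.* By (1), the surfaces $g_{L,s}Y$, $s\in J$, form an arc of an $h_t$-orbit. Each saddle connection has length at least $\rho$ somewhere on this arc. Apply (F4). ∎

By (2), the hypothesis always holds with $\rho=\mathrm{sys}(Y)/5$, regardless of $L$ and $J$.

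Call a closed geodesic *steep* if its holonomy vector $(x,y)$ satisfies $|x|<y$, and *$\ell$-steep* if also $y<\ell$. Inverting $g_{L,s}$ shows:

$(*)$ *An $\ell$-steep closed geodesic of $g_{L,s}X$ has, on $X$, length at most $3\ell L$ and slope within $L^{-2}$ of $s$.*

**Lemma 2.** *For each compact subset $\mathcal K$ of a stratum there is $\ell$ such that every $Y\in\mathcal K$ has an $\ell$-steep closed geodesic meeting all horizontal segments of length one in $Y\setminus\Sigma$.*

*Proof.* Choose $r>0$ with $20r\le1$ and $20r\le\mathrm{sys}$ on $\mathcal K$. By (F1), each $Y\in\mathcal K$ has a steep closed geodesic passing at distance less than $r/2$ from every point. These properties persist near $Y$. A finite subcover therefore gives a uniform $\ell$.

The closed $2r$-neighborhoods of the singular points are disjoint cones, and a straight segment stays in one of them for length at most $4r$. Hence every horizontal unit segment contains a point $z$ more than $2r$ from $\Sigma$ and, along the segment, at least $2r$ from both ends. A steep geodesic passing within $r/2$ of $z$ crosses the segment. ∎

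Let $J$ be any $L$-interval. By lemma 1, for at least half of the $s\in J$ the surface $g_{L,s}X$ lies in a compact set depending only on $X$. For each such $s$, lemma 2 and $(*)$ give a closed geodesic $\sigma$ on $X$ of length at most $3\ell L$ and slope within $L^{-2}$ of $s$. It meets every horizontal segment of length $1/L$ in $X\setminus\Sigma$. The number of distinct slopes obtained is at least
$$\frac{1/(2L)}{2L^{-2}}=\frac L4 .$$

For large $L$, every point of $Q$ is within $O(1/L)$ of a closed disc of diameter $1/L$ in the interior of $Q$. The geodesic $\sigma$ meets the copy of this disc in each $gQ$. Its projection is thus $O(1/L)$-dense in $R_\theta$, where $\theta$ is the direction of $\sigma$.

If $|I|L$ exceeds a suitable constant, the arc $I$ contains at least $\mathrm{const}\cdot|I|L$ disjoint $L^{-2}$-neighborhoods of $L$-intervals. Replacing $L$ by $L/(3\ell)$ proves theorem 2. Applying theorem 2 to the arc of length $C/L$ centered at a given direction proves the upper bound in theorem 1.

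For the lower bound, let $q$ be an interior point on a periodic orbit. Its lift lies in a cylinder, of width $w$ and direction $\theta_0$, say. A closed geodesic meeting this cylinder at an angle $\alpha\in(0,\pi)$ must cross it completely, and so has length at least $w/\sin\alpha\ge w/\alpha$. Hence, for a fixed neighborhood $U$ of $q$ and all large $L$,
$$\mathrm{Per}(L)\cap\Big(U\times\big(\theta_0,\theta_0+\tfrac{w}{2L}\big)\Big)=\emptyset .\tag3$$
This completes both proofs. ∎

### Proof of theorem 3

The lower bound follows from (3). For the upper bounds, add the finitely many oblivious points of $X$ to $\Sigma$. No closed geodesic is lost, and $X$ now has no oblivious points.

Say that $x\in X\setminus\Sigma$ is *$\ell$-covered* for an $L$-interval $J$ if it lies on an $\ell$-steep closed geodesic of $g_{L,s}X$ for some $s\in J$. We first show that every $J$ leaves only a small set uncovered. We then show that for most $J$ every point is covered.

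**Lemma 3.** *There are $\ell$ and $C$ such that, for every $L$-interval $J$, the set $E(J)$ of points that are not $\ell$-covered lies in a union of at most $CL$ sets of diameter at most $C/L$.*

*Proof.* Let $\rho=\mathrm{sys}(X)/100$. Call two points *$J$-close* if they are joined by a straight segment of $J$-norm at most $\rho$. By (2), the points $J$-close to a given point lie in a flat disc or in a cone around one singular point. They develop into a parallelogram of bounded length and width $O(1/L)$. Cutting the cone into half-discs shows that they lie in $O(L)$ sets of diameter $O(1/L)$.

It therefore suffices to bound the size of a family $x_1,x_2,\ldots\in E(J)$ in which no point is $J$-close to $\Sigma$ or to another point of the family. We first choose $\ell$.

By lemma 1 there is a compact set $\mathcal K_0$, independent of $L$ and $J$, containing $g_{L,s}X$ for three quarters of the $s\in J$. For $n\ge0$, let $\eta_n$ be given by lemma 1 for $\rho$, for $\delta=2^{-n-3}$, and for the stratum with $n+1$ additional marked points.

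Suppose $Y\in\mathcal K_0$ has $n=n(Y)$ oblivious points. Remove the open balls of radius $\eta_n/10$ around these points and around $\Sigma$. By (F3), the remaining compact set is covered by finitely many steep cylinders. On every surface near $Y$, these cylinders cover everything except the $\eta_n/5$-neighborhood of $\Sigma$ and $n$ balls of radius $\eta_n/5$. Cover $\mathcal K_0$ by finitely many such neighborhoods. Choose $\ell$ so that all the cylinders used are $\ell$-steep, and let $n_0$ be the largest $n(Y)$ used.

Suppose the family has $n_0+1$ points. For $n\le n_0$, let $X_n$ be $X$ with $x_1,\dots,x_{n+1}$ marked. All its saddle connections have $J$-norm at least $\rho$. For those from $\Sigma$ to $\Sigma$, or from a new point to itself, this follows from (2), since their length is at least $\mathrm{sys}(X)$. For the others it follows from the choice of the family.

Since $\frac14+\sum_{n\ge0}2^{-n-3}<1$, some $s\in J$ satisfies
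$$g_{L,s}X\in\mathcal K_0\quad\text{and}\quad\mathrm{sys}(g_{L,s}X_n)\ge\eta_n\ \text{ for all }n\le n_0 .$$
Take the $n$ belonging to a chosen neighborhood that contains $g_{L,s}X$. On this surface the points $x_1,\dots,x_{n+1}$ are at distance at least $\eta_n$ from each other and from $\Sigma$. One of them therefore lies in one of the cylinders. This contradicts the definition of $E(J)$. ∎

**Lemma 4.** *Let $\mathcal L$ be the orbit closure of $X$, and let $\mathcal N$ be the closure of the set of surfaces in $\mathcal L$ that have an oblivious point. Then $X\notin\mathcal N$.*

*Proof.* As observed in [NPS], the pairs $(Y,y)$ with $Y\in\mathcal L$ and $y$ oblivious form a closed invariant set in the stratum with one more marked point. By (F5), it is a finite union of affine invariant submanifolds $\mathcal F_i$. Let $\pi$ be the map forgetting $y$.

If $X\in\mathcal N$, then some $\pi(\mathcal F_i)$ is dense in $\mathcal L$. The image of the affine measure of $\mathcal F_i$ is ergodic and has support $\mathcal L$, so it is of Lebesgue class on $\mathcal L$. Thus $\pi(\mathcal F_i)$ has full measure. Since $\pi$ is linear in period coordinates, $\pi(\mathcal F_i)$ contains a nonempty open subset of $\mathcal L$. The orbit of $X$ meets this subset, so $X$ has an oblivious point, a contradiction. ∎

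Let $f$ be the function given by (F5) for the closed invariant set $\mathcal N$. For $s\in[0,1]$, write $h_{-s}=p_sr_s$, where $r_s$ is the rotation by $\arctan s$ and $p_s$ is lower triangular. The matrices $a_\tau p_sa_\tau^{-1}$ are bounded for $\tau\ge1$. Hence $\int_0^1f(g_{\tau,s}Y)\,ds$ is at most a constant, independent of $\tau$ and $Y$, times the circle mean in (F5).

By (1), $f(g_{\tau,s}Y)$ changes by a bounded factor when $s$ changes by at most $\tau^{-2}$. We can therefore fix an integer $\tau\ge2$ and a constant $b$ such that
$$\tau^{-2}\sum_{j=0}^{\tau^2-1}f(g_{\tau,\,j/\tau^2}Y)\le\tfrac12f(Y)+b\qquad(Y\notin\mathcal N).$$
Put $\kappa=\log2/(2\log\tau)$ and $L=\tau^{2n}$. Iterating $n$ times and using (1) gives
$$\frac1L\sum_{j=0}^{L-1}f(g_{\sqrt L,\,j/L}Y)\le L^{-\kappa}f(Y)+2b.\tag4$$

Let $J_j=[j/L,(j+1)/L]$ and $Y_j=g_{\sqrt L,\,j/L}X$. Call $J_j$ *bad* if $f(Y_j)>L^\kappa$, and *good* otherwise. By (4) with $Y=X$, there are $O(L^{1-\kappa})$ bad intervals.

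For a good interval, apply (4) to $Y_j$. Since
$$g_{\sqrt L,\,i/L}Y_j=g_{L,\;j/L+i/L^2}X,$$
the mean of $f(g_{L,s}X)$ over $s\in J_j$ is bounded independently of $L$ and $j$. So for three quarters of the $s\in J_j$, the surface $g_{L,s}X$ lies in a fixed compact set $\mathcal K_1\subset\mathcal L\setminus\mathcal N$.

Fix $x\in X\setminus\Sigma$. Lemma 1, applied to the marked surface $(X,x)$, gives $\eta(x)>0$ such that every good interval contains an $s$ with
$$g_{L,s}(X,x)\in\{(Y,y):Y\in\mathcal K_1,\ \mathrm{sys}(Y,y)\ge\eta(x)\}.$$
This set is compact, and none of its marked points $y$ is oblivious. By (F3) and the persistence of cylinders, there is $\ell(x)$ such that each of these $y$ lies on an $\ell(x)$-steep closed geodesic. Thus $x$ is $\ell(x)$-covered for every good interval.

The bad intervals have total length $O(L^{-\kappa})$. By $(*)$, the slopes of the closed geodesics through $x$ of length at most $3\ell(x)L$ are $O(L^{-\kappa})$-dense in $[0,1]$. Since $L$ runs through a geometric progression and $\mathrm{Gap}$ is monotone in $L$, the first upper bound follows.

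Finally, let $E_n$ be the union of the sets $E(J_j)$ over the bad intervals for $L=\tau^{2n}$. By lemma 3, it lies in $O(L^{2-\kappa})$ sets of diameter $O(1/L)$. For $\nu>2-\kappa$ the series $\sum_n\tau^{2n(2-\kappa-\nu)}$ converges, so $\limsup E_n$ has Hausdorff dimension at most $2-\kappa$. A point $x\notin\Sigma$ outside this set is $\max(\ell,\ell(x))$-covered for every $J_j$ once $n$ is large. By $(*)$, this gives the bound $C(q)/L$. ∎

### Proof of theorem 4

We begin with a statement about surfaces. For $m\ge1$ put
$$M=124m,\qquad\beta=2^{2^{4M}},\qquad\Lambda=2^{12}M^4\beta^2,\qquad K=\Lambda^{7m+1}.$$

**Lemma 5.** *Let $X$ be a translation surface with total angle at most $2\pi m$ at $\Sigma$, triangulated by saddle connections of length at most $\Delta$. Let $T\ge8\Delta$, and let $\gamma\subset X\setminus\Sigma$ be a vertical segment of length $KT$. Then there is a closed geodesic $\sigma$, of length at most $KT$ and of some direction $(a,1)$, with the following property. For all but finitely many $p\in\sigma$ there is $b\in\mathbf R$ such that*
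$$D=\{(x,t):|t|\le T,\ x\in\mathrm{conv}\{0,b,at\}\}$$
*maps into $X\setminus\Sigma$ by a local translation which sends $(0,0)$ to $p$ and $\{b\}\times[-T,T]$ into the interior of $\gamma$.*

*Proof.* We construct a region with short boundary near $\gamma$ and find $\sigma$ inside it.

*Step 1: rectangles.* Draw all vertical separatrices, upward and downward, for length $T$ or until they return to $\Sigma$. There are at most $2m$ of them. Let $\Gamma=\Gamma_T$ be the union of these closed segments. A point lies outside $\Gamma$ exactly when its vertical orbit avoids $\Sigma$ for $|t|\le T$.

Every point is joined to $\Sigma$ by a segment of length at most $\Delta$. So no closed disc of radius $\Delta$ maps into $X\setminus\Sigma$ by a local translation. In particular, every horizontal segment of length $2\Delta$ meets $\Gamma$.

From $\Sigma$ and from the tips of the drawn separatrices, draw all horizontal segments up to their next point on $\Gamma$. We call these open segments *gates*. There are at most $6m$ of them. The complement of $\Gamma$ and the gates is a finite union of open rectangles. Indeed, any other maximal horizontal segment in $X\setminus\Gamma$ can be slid up and down until its closure reaches a tip or a singular point. Each gate has one rectangle immediately above it and one immediately below.

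Let $\gamma_0$ be the open segment obtained by removing pieces of length $T$ from both ends of $\gamma$. It misses $\Gamma$. Call a rectangle *chosen* if $\gamma_0$ meets it. Let $\Omega$ be the open set consisting of the chosen rectangles and of the gates with chosen rectangles on both sides. Then $\gamma_0\subset\Omega$. A gate is an *entrance* if only the rectangle above it is chosen, and an *exit* if only the one below it is chosen.

*Step 2: a region with short boundary.* Follow a point of an entrance upward. Its orbit can first leave $\Omega$ only through an exit or at the tip of a downward separatrix. The second case occurs for at most $m$ starting points. Removing them from the entrances leaves at most $7m$ open intervals.

On each interval, the set of points with a given finite exit time is open and closed. Some point does exit, because the area is finite. Hence the whole interval exits at one time, sweeping out an open rectangle that we call a *strip*. The strips are disjoint. By the same argument applied downward, their tops cover the exits up to finitely many points.

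There are at most $7m$ strips. So for some $A\in\{1,\Lambda,\dots,\Lambda^{7m}\}$, no strip has height in $(AT,\Lambda AT]$. Call a strip *short* if its height is at most $AT$, and *long* otherwise. Let $W$ be $\Omega$ with the closures of the short strips removed.

The set $W$ is not empty. Indeed, $\gamma_0$ has length $(K-2)T>AT$, so an open set of points lies on vertical segments in $\Omega$ longer than $AT$. Such segments cannot meet a short strip.

Let $Z$ be the union of $\Gamma$, the closed vertical sides of the short strips, and the closed horizontal sides of the long strips. An interior point of the top or bottom of a short strip has that strip on one side and the complement of $\Omega$ on the other, so it is not in $\overline W$. It follows that $\partial W\subset Z$. Also $W\cap Z=\emptyset$, so $W$ is a union of components of $X\setminus Z$.

The vertical part of $Z$ has length at most
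$$2mT+14mAT\le V:=16mAT.$$
The long strips lie in $W$, so the horizontal part of $Z$ has length $H\le2\,\mathrm{area}(W)/(\Lambda AT)$. Therefore
$$HV\le\frac{32m}{\Lambda}\,\mathrm{area}(W).\tag5$$

*Step 3: a closed geodesic in $W$.* Let $\Sigma'$ consist of $\Sigma$, the tips, and the corners of the strips. The total angle at $\Sigma'$ is at most $2\pi(m+2m+28m)=\pi M/2$. Away from $\Sigma'$, the set $Z$ is locally a single straight arc.

Cut $X$ along $Z$. Each component of $W$ becomes a compact flat surface with horizontal and vertical sides, and has a boundary point over $\Sigma'$ of angle at least $\pi/2$. So there are at most $M$ components. Let $W_1$ be one of largest area.

Unfold $W_1$ as a billiard table: take its four images under $(x,y)\mapsto(\pm x,\pm y)$ and glue them along their sides. A component $Y$ of the result is a compact translation surface of area $S\ge\mathrm{area}(W)/M$. The total angle at its points over $\Sigma'$ is at most $2\pi M$. The gluing seams have horizontal length at most $4H$ and vertical length at most $4V$.

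Put $\lambda=16M\beta V/\sqrt S$. By (5), the seams on $a_\lambda Y$ have total length at most
$$\frac{4V}\lambda+4\lambda H\le\frac{\sqrt S}{4M\beta}+\frac{2^{11}mM^2\beta}{\Lambda}\sqrt S\le\frac{\sqrt S}{2M\beta}.$$
By (F2), $a_\lambda Y$ has a cylinder of circumference at most $\beta\sqrt S$ and width at least $\sqrt S/(M\beta)$. Its width exceeds the total length of the seams, so one of its closed geodesics misses them all. That geodesic lies in a single copy of $W_1$ and gives a closed geodesic $\sigma\subset W$. The vertical component of the holonomy of $\sigma$ has size at most
$$\lambda\beta\sqrt S=256\,mM\beta^2AT\le KT/2.\tag6$$

*Step 4: comparison with $\gamma$.* Since $\sigma$ misses $\Gamma$, it is not horizontal. Orient it in a direction $(a,1)$. All but finitely many $p\in\sigma$ lie in a chosen rectangle. Inside that rectangle, $p$ is joined horizontally to a point $p'$ on the vertical line through a point of $\gamma_0$.

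The rectangle has height at most $T$, because its vertical sides lie on drawn separatrices. Thus $p'\in\gamma$. To have $p'\in\gamma_0$ as well, we make one adjustment in step 1: before choosing the rectangles, shorten $\gamma_0$ by at most $T$ at each end so that both its endpoints lie on gates. It then crosses every chosen rectangle completely. Its length is still at least $(K-4)T>AT$, so steps 2 and 3 are unaffected.

Give $p$ and $p'$ the coordinates $(0,0)$ and $(b,0)$. Develop $D$ upward from $[p,p']$, noting that its horizontal sections increase with $t$. Suppose a singular point first appears at height $t_0\le T$. The vertical segment descending from it stays in $D$ until it meets $[p,p']$ or the line $x=at$. This segment lies in $\Gamma$, whereas $[p,p']$ and $\sigma$ miss $\Gamma$. So no singular point appears. The same argument works downward.

Finally, $D$ contains a right triangle with legs $T$ and $|a|T$. Its inradius is at least $T\min(1,|a|)/4$ and is less than $\Delta\le T/8$. Hence $|a|<1/2$, and by (6) the length of $\sigma$ is at most $KT$. ∎

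Now let $Q$ and $\gamma$ be as in theorem 4, and let $\Theta$ be the set of directions of $\gamma$. Put
$$\mathcal G=\{g\in O(2):g^{-1}(0,1)\in\Theta\cup-\Theta\}.$$
This set has at most $4d$ elements and is invariant under $g\mapsto-g$. Take disjoint copies $gQ$ for $g\in\mathcal G$. If $gr_e\in\mathcal G$, glue the side $e$ of $gQ$ to the side $e$ of $gr_eQ$, and call this gluing *proper*. Otherwise glue it to the side $e$ of $-gQ$. Both gluings are made by translations.

The orbit segment $\gamma$ lifts to a vertical segment crossing only properly glued sides. Let $X$ be the component containing this lift. Its total angle is at most $2\pi m$ with $m=4dk$. A triangulation of $Q$ by diagonals triangulates $X$ with $\Delta=\mathrm{diam}\,Q$. Let $\sigma$ be given by lemma 5.

Since $T-3\Delta>T/2$, any segment of $\sigma$ of length $T$ lies in the part $|t|\le T-3\Delta$ of one of the regions $D$. Consider an edge of the triangulation crossing one of the lines $x=at$, $x=b$ at a height $|t|\le T-\Delta$. It cannot end in $D$, and it is too short to reach $|t|=T$. It therefore crosses the other line, at a height differing by at most $\Delta$.

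Edges do not cross one another, so this correspondence preserves the order of the crossings. The edges crossed by our segment of $\sigma$ thus form a consecutive block of those crossed by $\gamma$. In particular, $\sigma$ crosses only diagonals and properly glued sides. It projects to a periodic billiard orbit with the required itineraries. ∎

### Proof of theorem 5

An invariant probability measure gives no mass to $\partial Q\times S^1$, because collisions are isolated in time. If it is ergodic, Birkhoff's theorem provides an equidistributed orbit. So it is enough to prove the second assertion.

Let $\gamma$ be a forward orbit with finitely many directions, equidistributed with respect to $\mu$. We may assume that it is not periodic. Construct $X$ from its directions as above, and lift $\gamma$ to an infinite vertical ray. This ray lies in a minimal component $U$.

Let $\omega(T)$ be the supremum of the lengths of the horizontal segments that meet $\gamma$ and miss $\Gamma_T$. We claim that $\omega(T)\to0$. For large $T$ the set $\Gamma_T$ contains all vertical saddle connections, so these segments lie in $U$. If one of them has length $w$, sliding it vertically shows that its midpoint is at distance at least $w/2$ from $\Gamma_{T-w}$. For fixed $w$ and large $T$ this is impossible, since $U$ contains a dense separatrix. This proves the claim.

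Apply lemma 5 to $\gamma([0,KT])$ to obtain $\sigma_T$. As in the previous proof, $\sigma_T$ projects to a periodic billiard orbit. Each associated region $D$ contains the rectangle
$$\mathrm{conv}\{0,b,aT/2\}\times[T/2,T].$$
The middle horizontal segment of this rectangle meets $\gamma$ and misses $\Gamma_{T/4}$. Hence
$$|b|\le\omega(T/4),\qquad |a|T/2\le\omega(T/4).$$
So the direction of $\sigma_T$ tends to the vertical. Parametrize $\sigma_T$ by height. With finitely many exceptions, each of its arcs of height $T$ stays within $2\omega(T/4)$ of an arc $\gamma([u,u+T])$ with $0\le u\le KT$.

Let $\varphi$ be continuous with compact support in $\mathrm{int}\,Q\times S^1$. It lifts to the uniformly continuous function $(gq,v)\mapsto\varphi(q,g^{-1}v)$ on $X\times S^1$. Equidistribution gives
$$\int_0^u\varphi(\gamma(t))\,dt=u\int\varphi\,d\mu+o(u).$$
Since $K$ is fixed, the mean of $\varphi$ over $\gamma([u,u+T])$ tends to $\int\varphi\,d\mu$ uniformly for $0\le u\le KT$. The mean over $\sigma_T$ is the average of the means over its arcs of height $T$, so it has the same limit. Since $\mu$ is a probability measure, the periodic measures converge weakly to $\mu$. ∎

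*Remark.* This argument also proves (F1) without using theorems 1–3. On any translation surface, area is ergodic in almost every direction [KMS]. Rotate such a direction to the vertical and take an equidistributed ray. The closed geodesics $\sigma_T$ then have directions tending to the vertical and become equidistributed with respect to area. In particular, they are $\varepsilon$-dense for large $T$.
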